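\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\rel}[2]{\mathrm{S}(#1\,\|\,#2)}
\newcommand{\Rp}[2]{\mathrm{R}^{(#1),\mathrm{pub}}_{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\rn}{\mathsf{r}}

\title{\textbf{The optimal dependence on the number of messages\\
in the bounded-round direct product theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

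\begin{document}
\maketitle

\begin{abstract}
Let $\Rp{t}{\ve}(f)$ be the two-party $t$-message public-coin communication
complexity of a relation $f$ with worst case error $\ve$. Jain, Pereszl\'enyi
and Yao proved a direct product theorem for this measure and asked whether its
dependence on $t$ can be improved. We determine the optimal dependence. Let
$0\le s\le t$, and suppose that $c=\Rp{t+2s}{1/3}(f)$ is at least a large
constant times $t$. We show that for every $k\geq 1$,
\[
\Rp{t}{1-2^{-\Omega(k)}}(f^k)
=\Omega\left(k\cdot\left(\frac{s+1}{t}\cdot c+t\log\frac ct\right)\right).
\]
Throughout this range of $t$, $s$ and $c$, we construct total Boolean functions
that meet the bound up to a constant factor for all large $k$, even with success
probability $2/3$. In particular, every relation satisfies
$\Rp{t}{1-2^{-\Omega(k)}}(f^k)=\Omega(\frac kt\cdot\Rp{t}{1/3}(f))$, and the
factor $1/t$ is unavoidable even in a direct sum theorem.

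The direct product theorem uses a compression protocol that can skip messages.
The matching examples are analyzed by a round elimination argument whose error
term is multiplicative.
\end{abstract}

\section{Introduction}

Suppose that one instance of a problem needs $c$ units of some resource. A
\emph{direct sum} theorem says that $k$ instances need $\Omega(kc)$ units. A
\emph{strong direct product} theorem says that this remains true when the
required success probability is only $2^{-\Omega(k)}$. In communication
complexity~\cite{KN97}, strong direct product theorems are known for particular
lower bound methods, such as discrepancy~\cite{Sha03,LSS08}, and for particular
problems, such as set disjointness~\cite{Kla10}. For general problems and
unrestricted interaction, the cost grows by a factor
$\tilde\Omega(\sqrt k)$~\cite{BBCR13,BRWY13a}. Gao, Yao and Zhou~\cite{GYZ26}
recently raised this to $\Omega(k/\log k)$ for the direct sum problem, and some
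loss is necessary in the distributional setting~\cite{GKR16,RS18}. Another line
of work measures the single instance by information rather than by
communication; see for example~\cite{BR11,BW15,Sur26,Saw26,Wan26}.

This paper is about protocols with a bounded number of messages. For a relation
$f\subseteq\X\times\Y\times\Z$, let $\Rp{t}{\ve}(f)$ be the least communication
of a $t$-message public-coin protocol for $f$ with error at most $\ve$ on every
input. Direct sum theorems for this model appear in~\cite{JRS03,BR11}, and
Jain~\cite{Jai15} proved a strong direct product theorem for $t=1$. For general
$t$, Jain, Pereszl\'enyi and Yao~\cite{JPY12} proved
\begin{equation}\label{eq:jpy}
\Rp{t}{1-2^{-\Omega(\ve^3k/t^2)}}(f^k)
=\Omega\left(\frac{\ve k}{t}\left(\Rp{t}{\ve}(f)-O(t^2/\ve^2)\right)\right),
\end{equation}
and asked for a better dependence on $t$. There are two incomparable
improvements, both for success probability $2^{-\Omega(k)}$. Braverman, Rao,
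Weinstein and Yehudayoff~\cite{BRWY13b} obtained the bound
$\Omega(k(c-O(t\log t)))$, where $c$ is the cost of one instance with $7t$
messages. Iyer and Rao~\cite{IR24}, building on Yu~\cite{Yu22}, obtained
$\Omega(k(c/t-O(\log t)))$ for Boolean functions, where $c$ is the cost with $t$
messages. These results leave open whether a lossless theorem holds with the same
number of messages on both sides, and how the loss depends on the number of extra
messages. We answer both questions.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ with the following property. Let
$f\subseteq\X\times\Y\times\Z$ be a relation on finite sets, let $\ve\in(0,1)$,
and let $k,t\ge1$ and $0\le s\le t$ be integers. Put
$c=\Rp{t+2s}{\ve}(f)/\log(2/\ve)$. If $c\ge\kappa(t+\log(1/\ve))$, then
\[
\Rp{t}{1-2^{-\ve k/300}}(f^k)
=\Omega\left(k\cdot\left(\frac{s+1}{t}\cdot c+t\log\frac ct\right)\right).
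\]
\end{theorem}

All implied constants in this paper are absolute. Extra messages come in pairs so
that the same player gives the output. For $\ve=1/3$, the proof gives the same
bound for distributional complexity under $\mu$ and $\mu^k$, for every input
distribution $\mu$.

The case $s=0$ strengthens~\eqref{eq:jpy} in three ways. The exponent
$\ve^3k/t^2$ becomes $\ve k$, the factor $\ve$ becomes $1/\log(2/\ve)$, and the
subtracted term becomes a positive one. For example, when $c=t^{3/2}$ we get
$\Omega(t\log t)$ bits per instance, whereas~\cite{IR24} gives $\Omega(\sqrt t)$
and~\eqref{eq:jpy} gives nothing. The next two consequences need no assumption on
$f$. The second improves both the $7t$ and the $t\log t$ of~\cite{BRWY13b}.

\begin{cor}\label{cor:main}
For every relation $f$, all integers $k,t\ge1$ and every $\alpha\in(0,1]$,
\begin{enumerate}
\item $\Rp{t}{1-2^{-k/900}}(f^k)=\Omega\big(\frac kt\cdot\Rp{t}{1/3}(f)\big)$;
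\item $\Rp{t}{1-2^{-k/900}}(f^k)=\Omega\big(\alpha k\cdot
\big(\Rp{t+2\lfloor\alpha t\rfloor}{1/3}(f)-O(t)\big)\big)$.
\end{enumerate}
\end{cor}

Our second theorem shows that, for $\ve=1/3$ and large $k$, the bound of
Theorem~\ref{thm:main} is optimal over its whole range of $t$, $s$ and $c$. The
parameter $L$ plays the role of $c/t$.

\begin{theorem}\label{thm:tight}
For all integers $t\ge1$, $0\le s\le t$ and $L\ge10^4$, there is a total Boolean
function $f$ such that $tL/128\le\Rp{t+2s}{1/3}(f)\le2tL$ and, for every
$k\ge L^9\log(2t)$,
\[
\Rp{t}{1/3}(f^k)=O\big(k\cdot((s+1)L+t\log L)\big).
\]
\end{theorem}

With $s=0$ and $L\ge t^2$, we get
$\Rp{t}{1/3}(f^k)=O(\frac kt\cdot\Rp{t}{1/3}(f))$. Thus the lossless direct sum
statement for $t$-message protocols fails by a factor $\Theta(t)$. Moreover,
$\Omega(t)$ extra messages are necessary to bring the loss down to a constant.

We do not determine the optimal bound when $c<\kappa t$. Since a protocol with
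$c$ bits has at most $c$ nonempty messages, that range contains the problem for
unrestricted interaction.

\subsection*{Our techniques}

The proof of Theorem~\ref{thm:main} starts by conditioning on success in some
coordinates, as in~\cite{Raz98,Hol07,JPY12}. This gives a distribution for one
instance that is close to a protocol and reveals little information. We use the
overlapping random sets of~\cite{BRWY13a}, which keep the distance to a protocol
independent of $t$. This step is essentially known, and we prove the form that we
need.

The new part is the compression. The sampling method of Li and
Anantharam~\cite{LA21} turns the task into that of following a path in a tree,
where one player knows each edge and the other has a ranked list of guesses for
it. Edges are sent by hashing, as in Braverman and Rao~\cite{BR11}, and the length
of the hashes controls the number of extra messages. Collisions are undone by
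backtracking, as in computation with noise~\cite{Sch92,FRPU94}. Stretches of
edges of low rank are crossed in a single exchange by intersecting two lists, in
the spirit of Braverman's exponential compression~\cite{Bra15}. The messages
saved in this way pay for the edges of high rank. This is the source of the term
$t\log(c/t)$.

The function in Theorem~\ref{thm:tight} is a pointer chasing problem with hints.
At each level one player has an $L$-bit word, and the other has a hint that equals
the word except with probability about $(s+1)/t$. With many instances, the
players estimate the number of wrong hints and pay only for those, by
Slepian--Wolf coding~\cite{SW73}. With one instance, the sender must either send
a constant fraction of the word or risk a delay of two messages. To prove this we
use round elimination~\cite{MNSW98,SV08}. The usual lemma incurs an additive error
at each level, which is too much when $t$ is large compared with $L$. We work
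instead with an operator norm, for which the error is a small multiple of the norm
of a smaller instance.

\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes notation and collects standard facts.
Section~\ref{sec:main} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. Section~\ref{sec:tight} proves Theorem~\ref{thm:tight}
and does not depend on Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Information theory}

Logarithms are to base two, and $[n]=\{1,\dots,n\}$. We write
$\rel{\sigma}{\pi}$ for relative entropy, $\I(X;Y|Z)$ for conditional mutual
information, and $Y_z$ for the distribution of $Y$ given $Z=z$. We freely use the
chain rules, data processing, the convexity of relative entropy, and its
superadditivity when the second argument is a product~\cite{CT91}. We also use
the following identity, valid for any distributions $K_z$:
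\begin{equation}\label{eq:ident}
\E_{x,z}\,\rel{Y_{xz}}{K_z}=\I(X;Y|Z)+\E_z\,\rel{Y_z}{K_z}.
\end{equation}

\begin{fact}\label{fact:change}
If $0\le\psi\le1$, then $\E_\pi\psi\le2\,\E_\sigma\psi+2\,\rel{\sigma}{\pi}$.
\end{fact}
\begin{proof}
Pointwise, $\pi\le2\sigma+2(\sqrt\pi-\sqrt\sigma)^2$. Moreover,
$\sum(\sqrt\pi-\sqrt\sigma)^2\le-2\ln\sum\sqrt{\pi\sigma}\le\rel{\sigma}{\pi}$,
where the last step is Jensen's inequality.
\end{proof}

The next fact is the finite case of the Poisson matching lemma.

\begin{fact}[\cite{LA21}]\label{fact:race}
Let $P,Q$ be distributions on a finite set, and let $E_m$ be independent
exponential random variables of mean one. Let $m^*$ minimize $E_m/P(m)$, and let
$\rho$ be the position of $m^*$ when the set is sorted by increasing $E_m/Q(m)$.
Then $m^*\sim P$ and $\E[\rho\mid m^*=m]\le1+P(m)/Q(m)$.
\end{fact}
\begin{proof}
The variable $E_m/P(m)$ is exponential with rate $P(m)$. So $m^*\sim P$, and the
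minimum $\tau$ has mean one and is independent of $m^*$. Condition on $\tau$ and
on $m^*=m$, where $Q(m)>0$. For $m'\ne m$, the variable $E_{m'}-\tau P(m')$ is
exponential of mean one. Hence $m'$ precedes $m$ with probability at most
$\tau P(m)Q(m')/Q(m)$. Sum over $m'$ and average over $\tau$.
\end{proof}

\begin{fact}[Nemirovski's inequality, see~\cite{DGVW10}]\label{fact:nem}
Let $2\le g<\infty$, and let $\xi_1,\dots,\xi_N$ be independent random vectors of
mean zero in a finite-dimensional real $\ell_g$ space. Then
$\E\|\sum_i\xi_i\|_g^2\le(g-1)\sum_i\E\|\xi_i\|_g^2$.
\end{fact}

\subsection*{Communication complexity}

All relations have at least one valid output on every input. We use the standard
protocol tree model. In a deterministic $t$-message protocol, Alice sends the odd
messages and Bob sends the even ones. Given the earlier messages, the possible
values of the next message form a prefix-free set, which may consist of the empty
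string alone. Such a set satisfies Kraft's inequality $\sum_m2^{-|m|}\le1$. The
receiver of message $t$ gives the output. The communication is the largest total
length of a transcript. A public-coin protocol is a distribution over
deterministic protocols.

An \emph{$\ell$-bit hash} is the value of a uniformly random function into
$\{0,1\}^\ell$, drawn afresh from the public coins.

\begin{fact}\label{fact:rect}
If the inputs of a deterministic protocol are independent, then they stay
independent given any initial sequence of messages.
\end{fact}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first solve a combinatorial problem, then use it to compress distributions that
are close to protocols, and finally obtain such a distribution from a protocol
for $f^k$.

\begin{definition}
A \emph{ranked tree} of depth $t$ is a finite rooted tree, known to both players,
with all leaves at depth $t$. Alice owns the inner nodes of even depth and Bob
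owns the others. At each inner node, the owner privately holds a \emph{pointer} to
one child, and the other player privately ranks the children as $1,2,\dots$. A
downward path is \emph{consistent} for a player if it follows that player's
pointers. The \emph{true path} starts at the root, is consistent for both players,
and ends in the \emph{true leaf}. The \emph{cost} of an edge is the logarithm of
the rank of its lower end. The cost of a path is the sum of the costs of its
edges.
\end{definition}

\begin{lemma}\label{lem:tree}
There is a constant $\kappa_1\geq1$ such that, for $0\le s\le t$ and $J\ge t$,
there is a public-coin $(t+2s)$-message protocol with communication at most
\[
K(J):=\min\left\{\frac{\kappa_1Jt}{s+1},\ t\cdot2^{\kappa_1J/t}\right\}
\]
and the following properties. Each player always names a leaf whose path from the
root is consistent for that player. If the true path costs at most $J$, then with
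probability at least $9/10$ both name the true leaf.
\end{lemma}

\begin{proof}
We describe two versions of one protocol. Both have an integer parameter
$\ell\ge10$. The second version also has parameters $b,\beta$ with
$2\beta+b\le\ell$, and it uses lists. A player's \emph{list} at a node $u$
consists of the nodes $b$ levels below $u$ whose path from $u$ is consistent for
that player and costs at most $\beta$ on the edges ranked by that player. Give
each consistent path of length $b$ from $u$ the weight $\prod\mathrm{rank}^{-2}$,
with the product over those edges. The weights sum to at most
$(\sum_{i\ge1}i^{-2})^b\le2^b$, and a listed path has weight at least
$2^{-2\beta}$. So a list has at most $2^\ell$ nodes. In the first version there
are no lists, and we put $b=1$.

\medskip\noindent\emph{The protocol.}
Each player keeps a stack of nodes, which initially contains the root.
Corresponding entries of the two stacks have the same depth. There is a common
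counter $j$, initially $1$. The players repeat the following \emph{probe} until
their top nodes have depth $t$. The sender is the player who owns the nodes at the
current depth. Let $u$ be the sender's top node and $v$ the receiver's. The sender
transmits
\begin{enumerate}
\item[(i)] an $\ell$-bit hash of $u$;
\item[(ii)] a $2\ell$-bit hash of the child to which $u$ points;
\item[(iii)] in the second version, and only if $j=1$, the size of her list at $u$
and the $3\ell$-bit hashes of its nodes.
\end{enumerate}
The receiver gives the first of the following replies that applies.
\begin{description}
\item[Back.] The hash of $v$ differs from (i). Both players pop their stacks.
\item[Jump.] Some node of his list at $v$ matches a hash in (iii). He pushes such a
node and reports the position of the matching hash. The sender pushes her node in
that position.
\item[Step.] Some child of $v$ of rank at most $2^{j\ell}$ matches item (ii) in
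each of the last $j$ probes. He pushes such a child, and the sender pushes the
child to which $u$ points.
\item[More.] The counter $j$ increases by one.
\end{description}
The first three replies reset $j$ to $1$. A reply and the next probe form a single
message whenever they come from the same player. We cut the protocol off after
$t+2s$ messages, and pad it with empty messages if it halts earlier. The receiver
of the last probe updates his stack even if he cannot reply. Each player then names
a consistent leaf at or below his or her top node.

\medskip\noindent\emph{Analysis without the cutoff.}
Let $H$ be the number of positions in which the stacks differ. These positions are
at the top, since each entry is a descendant of the previous one. If $H=0$, then
the common top node is on the true path and is never popped.

An \emph{attempt} is a run of probes that starts with $H=0$ and $j=1$ and ends at
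the next push. If the true edge leaving the top node costs $\gamma$, the attempt
has at most $1+\gamma/\ell$ probes. Call the attempt \emph{faulty} if the players
push different nodes. Given the past, this has probability at most
\[
2^{2\ell}2^{-3\ell}+\sum_{j\ge1}2^{j\ell}2^{-2j\ell}\le3\cdot2^{-\ell}.
\]
So each node of the true path starts at most one non-faulty attempt, and at most
$4\cdot2^{-\ell}$ faulty attempts in expectation.

A faulty attempt sets $H=1$. While $H>0$, each probe lowers $H$ by one with
probability at least $3/4$, and otherwise raises it by at most one. Therefore this
\emph{excursion} lasts at most two probes in expectation. Also, $3^H$ is a
supermartingale during the excursion, so $H$ reaches $h$ with probability at most
$3^{1-h}$. An excursion from depth $d$ can reach depth $t$ only if $H$ reaches
$\lceil(t-d)/b\rceil$. Hence the protocol halts with $H>0$ with probability at
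most
\begin{equation}\label{eq:halt}
4\cdot2^{-\ell}\sum_{d<t}3^{1-\lceil(t-d)/b\rceil}\le6b\cdot2^{-\ell}.
\end{equation}
Call a probe \emph{extra} unless it is the last probe of a non-faulty attempt. Let
$\gamma_1,\dots,\gamma_t$ be the costs of the true edges, and assume that their
sum is at most $J$. As $t\le J$ and $\ell\ge10$, the expected number of extra
probes is at most
\begin{equation}\label{eq:extra}
\sum_{d=1}^t\left(\frac{\gamma_d}{\ell}
+4\cdot2^{-\ell}\Big(3+\frac{\gamma_d}{\ell}\Big)\right)\le\frac{2J}{\ell}.
\end{equation}

\medskip\noindent\emph{The first bound.}
Use the first version with $\ell=\lceil40J/(s+1)\rceil\ge20$. By~\eqref{eq:halt},
\eqref{eq:extra} and Markov's inequality, with probability at least $9/10$ it
halts with $H=0$ after at most $s$ extra probes. There are then at most $t+s$
probes. Only the reply More needs a message of its own between two probes, and it
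always follows an extra probe. So the last probe is sent within $t+2s$ messages.
Its receiver finds the true leaf. Its sender also names the true leaf, even
without a reply, because she owns its parent. Every message has $O(\ell)$ bits, so
the communication is $O(Jt/(s+1))$.

\medskip\noindent\emph{The second bound.}
If $t<60$, the first bound is $O(J)\le t\cdot2^{O(J/t)}$. Otherwise use the second
version with $b=20$, $\beta=400J/t$ and $\ell=\lceil2\beta+b\rceil$. At most
$t/20$ non-faulty attempts end with Jump. An attempt can end with Step only if
fewer than $b$ true edges remain or the next $b$ true edges cost more than
$\beta$, since otherwise the two lists intersect. There are at most
$b+bJ/\beta=20+t/20$ such starting depths. By~\eqref{eq:halt}
and~\eqref{eq:extra}, with probability at least $9/10$ the protocol halts with
$H=0$ after at most $t/20$ extra probes. It then makes at most $3t/20+20\le t/2$
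probes, which take at most $t$ messages. Every message has
$2^{O(\ell)}=2^{O(J/t)}$ bits.
\end{proof}

In the rest of this section, $(U_h,V_h)$ stands for $(X',Y')$ when $h$ is odd and
for $(Y',X')$ when $h$ is even. Thus $U_h$ is the input of the sender of message
$h$. We treat the output as a message number $t+1$ that is never sent.

\begin{lemma}\label{lem:sim}
Let $0\le s\le t$ and $\delta\in(0,1)$, and let $\mu$ be a distribution on
$\X\times\Y$. Let $X',Y',M'_1,\dots,M'_{t+1}$ be random variables with finite
ranges such that $(X',Y',M'_{t+1})\in\X\times\Y\times\Z$ and
\begin{align}
\Pr[(X',Y',M'_{t+1})\notin f]&\le2\delta,\label{eq:a}\\
\rel{X'Y'}{\mu}+\sum_{h=1}^{t+1}\I(V_h;M'_h|U_hM'_{<h})&\le14\delta,\label{eq:b}\\
t+\sum_{h=1}^{t}\I(U_h;M'_h|V_hM'_{<h})&\le J/100.\label{eq:c}
\end{align}
Then there is a public-coin $(t+2s)$-message protocol with outputs in
$\Z\cup\{\bot\}$ and communication at most $K(J)+\lceil\log(1/\delta)\rceil$ that
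behaves as follows on inputs from $\mu$. It outputs $\bot$ with probability at
most $0.12+28\delta$, and a wrong element of $\Z$ with probability at most
$33\delta$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the joint distribution of the given variables. Let $P_h$, $Q_h$
and $O_h$ be the conditional distributions of $M'_h$ given $U_hM'_{<h}$,
$V_hM'_{<h}$ and $X'Y'M'_{<h}$, respectively. Take them to be uniform when the
condition has probability zero. Let $\pi$ be the distribution obtained by drawing
$(x,y)\sim\mu$ and then $m_h\sim P_h$ for $h=1,\dots,t+1$. By the chain rule,
$\rel{\sigma}{\pi}$ is the left side of~\eqref{eq:b}.

Consider the tree whose nodes are the sequences $(m_1,\dots,m_h)$ with $h\le t$.
At every node of depth $h-1$, the players apply Fact~\ref{fact:race} with
independent public coins. The owner uses $P_h$ to choose a pointer, and the other
player uses $Q_h$ to rank the children. The inputs and the true leaf are then
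distributed as in $\pi$. Given them, by Jensen's inequality, the expected cost of
the true path is at most
\[
\phi=\sum_{h=1}^t\log\left(1+\frac{P_h(m_h)}{Q_h(m_h)}\right).
\]
Under $\sigma$, the $h$-th term has expectation
\[
\E_\sigma\log\frac{P_h(m_h)+Q_h(m_h)}{O_h(m_h)}
+\E_\sigma\log\frac{O_h(m_h)}{Q_h(m_h)}
\le1+\I(U_h;M'_h|V_hM'_{<h}),
\]
again by Jensen's inequality. So $\E_\sigma\phi\le J/100$. By Markov's inequality
and Fact~\ref{fact:change}, the true path costs more than $J$ with probability at
most $\E_\pi\min\{1,\phi/J\}\le0.02+28\delta$.

The players run the protocol of Lemma~\ref{lem:tree}. The sender of message $t+2s$
appends a $\lceil\log(1/\delta)\rceil$-bit hash of her leaf. The receiver outputs
$\bot$ if this differs from the hash of his leaf. Otherwise he samples the output
from $P_{t+1}$ at his leaf. The bound on the probability of $\bot$ follows.

Distinct leaves pass the test with probability at most $\delta$. Equal leaves are
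consistent for both players, so they are the true leaf. An output sampled at the
true leaf is wrong with probability at most $4\delta+28\delta$, by~\eqref{eq:a}
and Fact~\ref{fact:change}.
\end{proof}

We can now prove the direct product theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\ve/300$, $T=\Rp{t}{1-2^{-\delta k}}(f^k)$ and $J=800T/k+200t$. Let
$\mu$ be any distribution on $\X\times\Y$. Fixing the public coins gives a
deterministic protocol for $f^k$ that succeeds with probability at least
$2^{-\delta k}$ under $\mu^k$. By Claim~\ref{claim:extract} below,
Lemma~\ref{lem:sim} applies. The resulting protocol satisfies, under $\mu$,
\[
\Pr[\bot]+\frac2\ve\Pr[\text{wrong}]\le0.12+\frac{28+66}{300}<\frac12 .
\]
Since $\mu$ is arbitrary, the minimax theorem gives one public-coin protocol, with
the same bounds on messages and communication, for which the left side is at most
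$1/2$ on every input. Run $\lceil\log(2/\ve)\rceil$ independent copies of it in
parallel, and take the first output different from $\bot$. The error is at most
$\ve/2+\sum_{i\ge0}2^{-i}\ve/4=\ve$. Hence
$c\le2K(J)+2\lceil\log(300/\ve)\rceil$.

For $\kappa\ge40$, the assumption on $c$ now gives $K(J)\ge c/4$, that is,
\[
J\ge\frac1{\kappa_1}\max\left\{\frac{(s+1)c}{4t},\ t\log\frac c{4t}\right\}.
\]
Choose $\kappa$ with $\log(\kappa/4)\ge400\kappa_1$. Then $J\ge400t$, so
$T\ge kJ/1600$. Since $\log(c/4t)\ge\frac12\log(c/t)$, the theorem follows.
\end{proof}

\begin{claim}[cf.~\cite{BRWY13a}]\label{claim:extract}
Let $0<\delta\le1/4$. Suppose that a deterministic $t$-message protocol for $f^k$
has communication at most $T$ and succeeds with probability at least
$2^{-\delta k}$ under $\mu^k$. Then there are random variables that
satisfy~\eqref{eq:a}, \eqref{eq:b} and~\eqref{eq:c} with $J=800T/k+200t$.
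\end{claim}

\begin{proof}
Let $\lambda$ be the joint distribution of the inputs $XY\sim\mu^k$, the messages
$M_1,\dots,M_t$ and the output $M_{t+1}\in\Z^k$. For $C\subseteq[k]$, let $W_C$ be
the event that the output is correct in all coordinates of $C$. Take a maximal set
$C$ with $\lambda(W_C)\le(1-2\delta)^{|C|}$; the empty set satisfies this
inequality. Since $\lambda(W_C)\ge2^{-\delta k}$, we have $|C|\le k/2$. Rename the
coordinates so that the complement of $C$ is $[n]$.

Let $\sigma$ be $\lambda$ conditioned on $W_C$, so that
$\rel{\sigma}{\lambda}\le\delta k$. By maximality, each coordinate in $[n]$ is
wrong with probability at most $2\delta$ under $\sigma$. All expectations and
mutual informations below refer to $\sigma$.

Independently of everything else, choose $a$ and $b$ independently and uniformly
from $\{\lfloor n/2\rfloor,\dots,n-1\}$. This set has at least $k/4$ elements.
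Then choose $(j,A,B)$ uniformly subject to $j\in[n]$,
$A\cup B=[n]\setminus\{j\}$, $|A|=a$ and $|B|=b$. Write $A^+=A\cup\{j\}$ and
$B^+=B\cup\{j\}$.

Let $\Phi$ be any function, with values in $[0,D]$, on the pairs of sets whose
union is $[n]$. By symmetry, given $a$ and $b$, the pairs $(A^+,B^+)$ and
$(A^+,B)$ are uniform among such pairs of sizes $(a+1,b+1)$ and $(a+1,b)$,
respectively. The average over $b$ therefore telescopes, and
\begin{equation}\label{eq:tele}
\E[\Phi(A^+,B^+)-\Phi(A^+,B)]\le4D/k.
\end{equation}

Write $G_{A,B}=X_{A\cup C}Y_{B\cup C}$ and $R=(j,A,B,G_{A,B})$. Define $X'=X_j$,
$Y'=Y_j$, $M'_1=(R,M_1)$, and $M'_h=M_h$ for $2\le h\le t$. Let $M'_{t+1}$ be the
$j$-th entry of $M_{t+1}$. Then~\eqref{eq:a} holds. By convexity and
superadditivity,
\begin{equation}\label{eq:e0}
\rel{X'Y'}{\mu}\le\delta k/n\le2\delta.
\end{equation}
We apply~\eqref{eq:tele} three times. Each time, $G$ denotes the variable
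associated with the pair at which $\Phi$ is evaluated.

First take $\Phi=\rel{\sigma(G)}{\lambda(G)}\le\delta k$. By the chain rule, the
difference in~\eqref{eq:tele} is
$\E\,\rel{\sigma(Y_j|G_{A^+,B})}{\mu(\cdot|X_j)}$. By~\eqref{eq:ident},
\begin{equation}\label{eq:e1}
\I(Y';R|X')\le4\delta.
\end{equation}

Next take
\[
\Phi=\sum_{\text{odd }h\le t+1}\E\,\rel{\sigma(M_h|GM_{<h})}{\lambda(M_h|GM_{<h})},
\]
which is at most $\delta k$ by the chain rule. Under $\lambda$, the inputs are
independent given $G_{A^+,B}$, because one side of each coordinate is fixed. For
odd $h$, the variable $M_h$ is a function of $X$ and $M_{<h}$. By
Fact~\ref{fact:rect}, further conditioning on $Y_j$ does not change
$\lambda(M_h|G_{A^+,B}M_{<h})$. So~\eqref{eq:ident} identifies the difference
in~\eqref{eq:tele} as a sum of mutual informations, and
\begin{equation}\label{eq:e2}
\sum_{\text{odd }h\le t+1}\I(Y';M_h|X'RM_{<h})\le4\delta.
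\end{equation}

Finally, $\Phi=\I(G;M_1\cdots M_t)\le T$ gives
\begin{equation}\label{eq:e3}
\I(Y';M_1\cdots M_t|X'R)\le4T/k.
\end{equation}

Inequalities~\eqref{eq:e1}--\eqref{eq:e3} also hold with $X'$ and $Y'$ exchanged
and with even $h$ in place of odd $h$. By the chain rule and data processing, the
left side of~\eqref{eq:b} is at most $2\delta+4\delta+8\delta$, and the left side
of~\eqref{eq:c} is at most $t+4\delta+8T/k\le J/100$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part 2 is Theorem~\ref{thm:main} with $\ve=1/3$ and $s=\lfloor\alpha t\rfloor$.
Part 1 is the case $s=0$, unless $\Rp{t}{1/3}(f)=O(t)$. It remains to prove a
bound of $\Omega(k)$ whenever $\Rp{t}{1/3}(f)\ge1$.

In that case, the minimax theorem gives a distribution $\mu$ under which the output
player, acting alone, succeeds with probability at most $2/3$. Under $\mu^k$, the
coordinates are independent given this player's input, so the best success
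probability without communication is at most $(2/3)^k$. A protocol with $T$ bits
has at most $2^T$ transcripts, and hence succeeds with probability at most
$2^T(2/3)^k$. Success probability $2^{-k/900}$ therefore requires $T\ge k/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

Fix $L\ge10^4$ and $p\in[1/L,1/2]$. Put $n=L^5$, $g=L/(4p)$, $g'=g/(g-1)$ and
$\eta=p/100$. Then $2\le g\le L^2/4$, and
\begin{equation}\label{eq:params}
2\sqrt{g/n}\le\eta,\qquad 2\sqrt g\cdot2^{-L/4}\le\eta,\qquad
2^{-L/(4g)}=2^{-p}\le\sqrt{1-p}.
\end{equation}

A \emph{game} $\Gamma$ consists of a distribution on the inputs $(x,y)$ of a first
and a second player, and a value $F(x,y)\in\{\pm1\}$. The first player speaks
first. We write $\Gamma^\top$ for the game with the players exchanged.

\begin{definition}
In the game $\Gamma_0$, the inputs are independent uniform signs and the value is
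their product. For $d\ge1$ we define two games.
\begin{itemize}
\item In $\Delta_d$, the first player holds a table $(x_1,\dots,x_n)$ and the
second holds $(i,z)$. The \emph{index} $i\in[n]$ is uniform. Given $i$, the pair
$(z,x_i)$ is distributed as the input of $\Gamma_{d-1}$, and the other $x_j$ are
uniform and independent. The value is that of $\Gamma_{d-1}$ on $(z,x_i)$.
\item In $\Gamma_d$, the first player holds $(w,x)$, and the second holds $w'$ and
a table $(y_u)_{u\in\{0,1\}^L}$. The \emph{word} $w\in\{0,1\}^L$ is uniform. Given
$w$, the pair $(x,y_w)$ is distributed as the input of $\Delta_d$, and the other
$y_u$ are uniform and independent. An independent hidden bit $e$ equals $1$ with
probability $p$. The \emph{hint} $w'\in\{0,1\}^L$ equals $w$ if $e=0$, and is
uniform and independent if $e=1$. The value is that of $\Delta_d$ on $(x,y_w)$.
\end{itemize}
\end{definition}

By induction, each player's input is uniform in all these games, and the value has
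mean zero given either player's input.

We measure the power of protocols by two norms of a game. An \emph{$r$-message
transcript set} $\T$ is a finite nonempty set of sequences $\tau=(m_1,\dots,m_r)$
of strings in which, after any prefix, the possible next messages form a
prefix-free set. Let $|\tau|$ be the total length of $\tau$. For
$a\in\mathbb R^\T$, let $a_m$ be the restriction of $a$ to the sequences that
begin with $m$. We view it as a vector on an $(r-1)$-message transcript set.
Define the \emph{sender norm} $|\cdot|_\sn$ and the \emph{receiver norm}
$|\cdot|_\rn$ to be the absolute value if $r=0$. For $r\ge1$, put
\[
|a|_\sn=\sum_m|a_m|_\rn,\qquad |a|_\rn=\max_m|a_m|_\sn,\qquad
|a|_*=\Big(\sum_m|a_m|_\rn^{g'}\Big)^{1/g'}\le|a|_\sn .
\]
These norms are monotone in the absolute values of the entries. For a random
vector $A$, write $\|A\|_\sn=(\E|A|_\sn^2)^{1/2}$, and likewise $\|A\|_\rn$ and
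$\|A\|_*$.

\begin{definition}
For functions $A(x),B(y)\in\mathbb R^\T$ of the two inputs of a game $\Gamma$, let
\[
\ip AB=\E\Big[F(x,y)\sum_{\tau\in\T}2^{-2|\tau|/g}A_\tau(x)B_\tau(y)\Big],
\qquad
\ip AB^*=\sum_m2^{-|m|/g}\ip{A_m}{B_m}.
\]
Let $v_r(\Gamma)$, for $r\ge0$, and $v^*_r(\Gamma)$, for $r\ge1$, be the least
constants such that
\[
\ip AB\le v_r(\Gamma)\|A\|_\sn\|B\|_\rn,\qquad
\ip AB^*\le v_r^*(\Gamma)\|A\|_*\|B\|_\rn
\]
for all $r$-message transcript sets and all $A,B$.
\end{definition}

Multiplying each $A_m$ by $2^{-|m|/g}$ shows that
\begin{equation}\label{eq:relax}
\ip AB\le v^*_r(\Gamma)\|A\|_*\|B\|_\rn,\qquad\text{and hence}\qquad
v_r(\Gamma)\le v^*_r(\Gamma).
\end{equation}
The inequalities of H\"older and Kraft give, for any real vector $(c_m)$,
\begin{equation}\label{eq:kraft}
\sum_m2^{-|m|/g}c_m\le\|(c_m)\|_{g'} .
\end{equation}
By induction on $r$, we have $\sum_\tau|a_\tau b_\tau|\le|a|_\sn|b|_\rn$. Together
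with~\eqref{eq:kraft} and Cauchy--Schwarz, this gives $v_r\le1$ and $v_r^*\le1$.

\begin{lemma}\label{lem:prot}
If a deterministic $r$-message protocol has communication at most $C$ and outputs
a sign $Z$, then $\E[FZ]\le2^{2C/g}v_r(\Gamma)$.
\end{lemma}
\begin{proof}
Let $A_\tau(x)$ indicate that each message of the first player in $\tau$ is the one
she would send on input $x$ after the preceding messages. Define $B_\tau(y)$ in
the same way. Then $|A(x)|_\sn\le1$ and $|B(y)|_\rn\le1$. Multiply the entries of
the output player by that player's output and by $2^{2(|\tau|-C)/g}\le1$. The
norms do not increase, and now $\ip AB=2^{-2C/g}\E[FZ]$.
\end{proof}

The next lemma passes to smaller games without removing any message.

\begin{lemma}\label{lem:easy}
For $d,r\ge1$,
\[
v^*_r(\Gamma_d)\le v^*_r(\Delta_d),\qquad
v^*_r(\Gamma_d^\top)\le v^*_r(\Delta_d^\top)\le v^*_r(\Gamma_{d-1}),\qquad
v_0(\Gamma_d)\le n^{-d/2}.
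\]
\end{lemma}
\begin{proof}
In $\Gamma_d$, put $A^w(x)=A(w,x)$ and $B^w(y_w)=\E[B\mid w,y_w]$. Given
$(w,y_w)$, the input $x$ is independent of the second player's input. So each
pairing of $A$ and $B$ is the average over $w$ of the same pairing of $A^w$ and
$B^w$ in $\Delta_d$. For each of our norms, $\E_w\|A^w\|^2=\|A\|^2$, and
$\E_w\|B^w\|^2\le\|B\|^2$ by Jensen's inequality. Cauchy--Schwarz now gives the
first two inequalities, and also $v_0(\Gamma_d)\le v_0(\Delta_d)$. Conditioning on
$i$ in the same way gives $v^*_r(\Delta_d^\top)\le v^*_r(\Gamma_{d-1})$.

For $r=0$ in $\Delta_d$, the value has mean zero given $(i,z)$. Hence
$\ip AB=\E_i\ip{\E[A|x_i]-\E A}{B(i,\cdot)}$, where the pairing on the right is in
$\Gamma_{d-1}^\top$. By orthogonality, $\sum_i\mathrm{Var}(\E[A|x_i])\le\E A^2$.
Since $v_0$ is symmetric in the players,
$v_0(\Delta_d)\le v_0(\Gamma_{d-1})/\sqrt n$. The last inequality follows by
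induction.
\end{proof}

The following lemma expresses that a message about a long table says little about
a typical entry.

\begin{lemma}\label{lem:split}
Let $A\in\mathbb R^\T$ be a function of independent variables $z_1,\dots,z_N$,
where $\T$ has at least one message. Put $c_m=\E|A_m|_\rn$. Then we can write
$\E[A|z_i]=A^i(z_i)+\tilde A^i(z_i)$ so that $|A^i_m|_\rn\le c_m$ always, and
\[
\sum_{i=1}^N\|\tilde A^i\|_*^2\le4g\|A\|_*^2 .
\]
\end{lemma}
\begin{proof}
Let $a$ be the random vector $(|A_m|_\rn)_m$, and let $\delta_i=\E[a|z_i]-\E a$.
By convexity, $|\E[A_m|z_i]|_\rn\le c_m+|\delta_{i,m}|$. So we can split
$\E[A_m|z_i]$ into two multiples $A^i_m$ and $\tilde A^i_m$ of itself, with
receiver norms at most $c_m$ and $|\delta_{i,m}|$. It remains to bound
$D=\sum_i\E\|\delta_i\|_{g'}^2$.

Choose vectors $\xi_i(z_i)$ with $\xi_i\cdot\delta_i=\|\delta_i\|_{g'}^2$ and
$\|\xi_i\|_g=\|\delta_i\|_{g'}$. By H\"older's inequality, Cauchy--Schwarz and
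Fact~\ref{fact:nem},
\[
D=\E\Big[a\cdot\sum_i(\xi_i-\E\xi_i)\Big]
\le\|A\|_*\Big(g\sum_i\E\|\xi_i-\E\xi_i\|_g^2\Big)^{1/2}
\le\|A\|_*\sqrt{4gD}.\qedhere
\]
\end{proof}

This gives round elimination with a multiplicative error term.

\begin{lemma}\label{lem:elim}
For $d,r\ge1$, we have
$v^*_r(\Delta_d)\le v_{r-1}(\Gamma_{d-1})+\eta\,v^*_r(\Gamma_{d-1}^\top)$.
\end{lemma}
\begin{proof}
Let $\|A\|_*=\|B\|_\rn=1$, and put $B^i=B(i,\cdot)$. Apply Lemma~\ref{lem:split}
to $A(x_1,\dots,x_n)$. Then
\[
\ip AB^*=\E_i\ip{A^i}{B^i}^*+\E_i\ip{\tilde A^i}{B^i}^*,
\]
where the pairings on the right are in $\Gamma_{d-1}^\top$. By Cauchy--Schwarz,
the second term is at most $2\sqrt{g/n}\cdot v^*_r(\Gamma_{d-1}^\top)$, and
$2\sqrt{g/n}\le\eta$. After the first message $m$, the holder of $z$ speaks first.
Therefore
\[
\ip{A^i_m}{B^i_m}\le v_{r-1}(\Gamma_{d-1})\|B^i_m\|_\sn\|A^i_m\|_\rn
\le v_{r-1}(\Gamma_{d-1})\|B^i\|_\rn\,c_m .
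\]
We have $\|(c_m)\|_{g'}\le\E|A|_*\le1$ and $\E_i\|B^i\|_\rn\le1$.
By~\eqref{eq:kraft}, the first term is at most $v_{r-1}(\Gamma_{d-1})$.
\end{proof}

The next lemma shows that a short message together with a wrong hint wastes two
messages.

\begin{lemma}\label{lem:stall}
For $d\ge1$ and $r\ge3$,
\[
v_r(\Gamma_d)\le\sqrt{1-p}\;v^*_r(\Delta_d)+p\,v_{r-2}(\Delta_d)
+\eta\,v^*_{r-1}(\Delta_d^\top).
\]
\end{lemma}
\begin{proof}
Let $\|A\|_\sn=\|B\|_\rn=1$, and put $A^w=A(w,\cdot)$. Call a first message $m$
\emph{short} if $|m|\le L/4$, and \emph{long} otherwise. There are at most
$2^{L/4}$ short messages. Write $\ip AB=V_1+V_2$, where $V_2$ is the contribution
of the short messages on the event $e=1$. All pairings below are in $\Delta_d$.

We have $V_1=\E_w\ip{A^w}{\hat B^w}^*$, where
\[
\hat B^w_m(y_w)=2^{-|m|/g}\,
\E\big[B_m\cdot\mathbf 1\{e=0\text{ or }m\text{ is long}\}\mid w,y_w\big].
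\]
For every $m$,
\[
|\hat B^w_m|_\sn\le\sqrt{1-p}\cdot\E\big[\,|B|_\rn^2\mid w,y_w\big]^{1/2}.
\]
For short $m$ this is Cauchy--Schwarz, since $e$ is independent of $(w,y_w)$. For
long $m$ it follows from~\eqref{eq:params}. Thus $\E_w\|\hat B^w\|_\rn^2\le1-p$,
and $V_1\le\sqrt{1-p}\;v^*_r(\Delta_d)$.

Let $\bar B$ be the average of $B$ over a uniform hint. It is a function of the
independent entries $y_u$, and $\|\bar B_m\|_\sn\le1$ for every $m$. We have
\[
V_2=p\cdot\E_w\sum_{m\text{ short}}2^{-2|m|/g}\,\ip{A^w_m}{\E[\bar B_m|y_w]}.
\]
Apply Lemma~\ref{lem:split} to each $\bar B_m$, whose first message we call $m'$.
This gives $\E[\bar B_m|y_w]=B^w_m+\tilde B^w_m$ and numbers $c_{mm'}\geq0$ with
\[
|B^w_{mm'}|_\rn\le c_{mm'},\qquad\sum_{m'}c_{mm'}=\E|\bar B_m|_\sn\le1,\qquad
\E_w\|\tilde B^w_m\|_*^2\le4g\cdot2^{-L}.
\]
Use~\eqref{eq:relax} for $\Delta_d^\top$, the bound
$\|A^w_m\|_\rn\le\|A^w\|_\sn$, and Cauchy--Schwarz. The terms $\tilde B^w_m$
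contribute to $V_2$ at most
\[
2^{L/4}\cdot2\sqrt g\cdot2^{-L/2}\cdot v^*_{r-1}(\Delta_d^\top)
\le\eta\,v^*_{r-1}(\Delta_d^\top).
\]

For the terms $B^w_m$, concatenate the first three messages $m,m',m''$, with $m$
short, into one message. The concatenations form a prefix-free set, so we obtain
an $(r-2)$-message transcript set with the same total lengths. On this set define
\[
\check A^w_{mm'm''}=c_{mm'}A^w_{mm'm''},\qquad
\check B^w_{mm'm''}=B^w_{mm'm''}/c_{mm'},
\]
with $0/0=0$. Then $|\check B^w|_\rn\le1$, and
\[
|\check A^w|_\sn=\sum_{m\text{ short}}\sum_{m'}c_{mm'}|A^w_{mm'}|_\sn
\le\sum_m|A^w_m|_\rn=|A^w|_\sn .
\]
So these terms contribute
$p\cdot\E_w\ip{\check A^w}{\check B^w}\le p\,v_{r-2}(\Delta_d)$.
\end{proof}

We now solve the recursion.

\begin{lemma}\label{lem:decay}
For all $d,r\ge0$, we have $v_r(\Gamma_d)\le32\cdot2^{r-d}(1-p/8)^d$.
\end{lemma}
\begin{proof}
Write $a_d(r)=v_r(\Gamma_d)$ and, for $d,r\ge1$, $b_d(r)=v^*_r(\Delta_d)$. For
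$d\ge3$, Lemmas~\ref{lem:easy}, \ref{lem:elim} and~\ref{lem:stall} together
with~\eqref{eq:relax} give
\begin{align}
a_d(r)\le b_d(r)&\le a_{d-1}(r-1)+\eta\,b_{d-2}(r)&&(r\ge1),\label{eq:r1}\\
a_d(r)&\le(1-p/2)\,b_d(r)+p\,b_d(r-2)+\eta\,b_{d-1}(r-1)&&(r\ge3).\label{eq:r2}
\end{align}
Let $\theta=1-p/8$, so that $1/\theta\le1+2p/15\le16/15$. Put $\varphi(0)=1$,
$\varphi(1)=4$ and $\varphi(r)=2^{r+2}$ for $r\ge2$. Let
$\Psi_d(r)=8\varphi(r)(\theta/2)^d$. We show by induction on $d$ that
\[
a_d(r)\le\Psi_d(r)\qquad\text{and}\qquad b_d(r)\le(1+p/5)\Psi_d(r).
\]
This suffices, since $\varphi(r)\le2^{r+2}$. For $d\le2$ we have $\Psi_d(r)\ge1$.
The case $r=0$ follows from Lemma~\ref{lem:easy}. For $d\ge3$ and $r\ge1$,
inequality~\eqref{eq:r1} gives
\[
\frac{b_d(r)}{\Psi_d(r)}\le\frac{2\varphi(r-1)}{\theta\,\varphi(r)}+6\eta
\le1+\frac{2p}{15}+6\eta\le1+\frac p5 .
\]
If $r\le2$, the second expression is at most $8/15+6\eta<1$, so
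$a_d(r)\le\Psi_d(r)$. If $r\ge3$, then $\varphi(r-2)\le\varphi(r)/4$,
and~\eqref{eq:r2} gives
\[
\frac{a_d(r)}{\Psi_d(r)}\le\Big(1+\frac p5\Big)
\Big(1-\frac p2+\frac p4+2\eta\Big)\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Suppose first that $t<320(s+1)$. Let $f$ be the inner product modulo two of
$tL$-bit strings. It needs $tL/2-O(1)$ bits with any number of
messages~\cite{KN97}. One message of $ktL=O(k(s+1)L)$ bits solves $k$ instances.

From now on let $t\ge320(s+1)$, and put $p=\max\{160(s+1)/t,\,1/L\}\le1/2$. Let
Alice be the first player of $\Gamma_{t-1}$, and let $F$ be its value. Unfolding
the definition, every input pair determines a word $w_h$, a hint $w'_h$ and an
index $i_h$ at each level $h=1,\dots,t-1$, and finally two signs. The sender of
message $h$ holds $w_h$, and the other player holds $w'_h$ and $i_h$. Call level
$h$ \emph{bad} if $w_h\ne w'_h$. Define
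\[
f=\begin{cases}F&\text{if at most $20pt$ levels are bad,}\\
1&\text{otherwise.}\end{cases}
\]

\medskip\noindent\emph{One instance.}
In the \emph{basic protocol}, message $h$ contains $i_{h-1}$, a bit saying whether
level $h-1$ was bad, and $w_h$. The first message contains only $w_1$. Message $t$
contains the sender's final sign in place of a word. This computes $f$ with $t$
messages and at most $2tL$ bits.

Suppose that a $(t+2s)$-message protocol computes $f$ with error $1/3$ and
$C\le tL/128$ bits. Under the distribution of $\Gamma_{t-1}$, Markov's inequality
gives $\Pr[f\ne F]\le1/20$. So for some fixing of the coins, the output $Z$
satisfies $\E[FZ]\ge1-2(1/3+1/20)=7/30$. On the other hand, $2C/g\le pt/16$ and
$pt\ge160(s+1)$. By Lemmas~\ref{lem:prot} and~\ref{lem:decay},
\[
\E[FZ]\le2^{pt/16}\cdot2^{2s+6}(1-p/8)^{t-1}\le2^{2s+7-pt/16}\le\frac18 ,
\]
a contradiction.

\medskip\noindent\emph{Many instances.}
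Fix any $k$ input pairs. Call an instance \emph{live} at level $h$ if at most
$20pt$ of its earlier levels are bad. Let $e_h$ be the number of instances that
are live and bad at level $h$. Then $\sum_he_h\le k(20pt+1)$.

The players run the basic protocol on all instances in parallel. They abandon an
instance, with output $1$, when it stops being live. The words of level $1$ are
sent in full. For $2\le h\le t-1$, the words are sent as follows.
\begin{enumerate}
\item The public coins choose $N=\lfloor k/(nL)\rfloor$ instances, uniformly and
independently. In each instance live at level $h-1$, the sender of message $h-1$
holds $n$ candidates for $w'_h$, one for each value of $i_{h-1}$. She appends
these candidates, for the chosen instances, to message $h-1$. This takes at most
$k$ bits.
\item The sender of message $h$ now knows the fraction $\phi_h$ of the chosen
instances that are live and bad at level $h$. He sends
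$\hat e_h=\min\{k,\lfloor k\phi_h+k/L\rfloor\}$ and an $(\hat e_hL+2k)$-bit hash
of the vector of words of the live instances.
\item The receiver learns the live instances and their indices from the rest of
message $h$, so she knows her vector of hints. She takes a vector that matches the
hash and differs from her hints in at most $\hat e_h$ places.
\end{enumerate}
Assume that the earlier levels were decoded correctly. By Hoeffding's inequality,
$e_h\le\hat e_h\le e_h+2k/L$ except with probability $2\exp(-2N/L^2)$. The
receiver considers at most $2^{k+\hat e_hL}$ vectors, so a wrong one matches with
probability at most $2^{-k}$. For $k\ge L^9\log(2t)$ we have
$2N/L^2\ge L\log(2t)$. So the total failure probability is at most
$3t(2t)^{-L}<1/3$.

If nothing fails, all $k$ outputs are correct, and the communication is at most
\[
kL+O(kt\log n)+L\sum_h\hat e_h=O\big(k(ptL+t\log L)\big)
=O\big(k((s+1)L+t\log L)\big).
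\]
We cut the protocol off at this length, which makes the bound hold in the worst
case.
\end{proof}

\subsection*{Open problems}

\begin{enumerate}
\item What is the optimal bound when $c$ is much smaller than $t$? For direct sums
with unrestricted interaction, the bounds in~\cite{GYZ26} differ by a factor
$\log\log k$.
\item Is the factor $\log(2/\ve)$ in Theorem~\ref{thm:main} necessary?
\item Theorem~\ref{thm:tight} exhibits the loss $\Theta(t)$ once $k$ is polynomial
in $t$. How many instances are needed for this loss to appear?
\end{enumerate}

\end{document}
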